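\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\e}{\mathrm{e}}

\title{Tight Bounds for Online Machine Covering:\\
Random Orders, Samples, and the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online machine covering, jobs arrive one at a time and are assigned irrevocably to $m$ identical machines. The aim is to maximize the smallest load. For jobs arriving in random order, Albers, G\'alvez, and Janke placed the optimal competitive ratio between $\Omega(\log m/\log\log m)$ and $\tilde O(m^{1/4})$. We close this exponential gap: the ratio is $\Theta(m^{1/4})$, for randomized as well as for deterministic algorithms.

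Our algorithm resembles the sampling technique that G\"obel, Hoefer, Kesselheim, Schleiden, and V\"ocking developed for online independent set. A sample of the input filters a stream of candidates, the candidates that pass have few conflicts, and random sparsification resolves these conflicts. Here the candidates are guesses of the optimal value. The matching lower bound rests on instances in which the correct guess is hidden by the sampling noise until too few jobs are left to make use of it.

The same algorithm covers other input models. Without any sample, it is $O(\sqrt m)$-competitive for adversarial arrival orders. This is optimal, and it removes the logarithmic factor from the 1997 bound of Azar and Epstein. If each job is shown in advance with probability $q\le 1/2$ and the order is adversarial, the optimal ratio is $\Theta(\min\{\sqrt m,(m/q)^{1/4}\})$.
\end{abstract}

\section{Introduction}

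Many allocation problems are judged by the participant who receives the least. A system of $m$ components runs only as long as each component has supplies, and a division of goods among $m$ agents with equal claims is as fair as its smallest share. \emph{Machine covering} is the basic problem of this type. There is a set $J$ of $n$ jobs with sizes $p_j\ge0$, and every job must be assigned to one of $m$ identical machines. The load of a machine is the total size of its jobs, and the value of an assignment is its minimum load.

The offline problem has a polynomial-time approximation scheme~\cite{Woeginger}. In the online problem, each job has to be assigned on arrival. The natural algorithm, \textsc{Greedy}, always chooses a least loaded machine. It is $m$-competitive, and no deterministic algorithm does better~\cite{Woeginger,AE}. The reason is simple. After $m$ jobs of size $1$, the algorithm must have used every machine, or else its value is $0$. If now $m-1$ jobs of size $m$ follow, its value stays at $1$ while the optimum rises to $m$. Azar and Epstein~\cite{AE} showed that randomization helps, but that the ratio remains $\Omega(\sqrt m)$.

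The example depends on small jobs arriving before large ones. It is therefore natural to ask how much of the difficulty survives in a random order. Albers, G\'alvez, and Janke~\cite{AGJ} gave an $\tilde O(m^{1/4})$-competitive algorithm for this model and a lower bound of order $\log m/\log\log m$. These bounds leave open even whether the right answer is polylogarithmic or polynomial. We determine it up to a constant factor, and we do the same for two neighboring models.

\subsection{Description of the models}

In each model, an adversary who knows the algorithm but not its random choices fixes the jobs. The algorithm knows $m$ and sees only the sizes of jobs.
\begin{itemize}
\item \emph{Worst-case model:} The adversary also fixes the arrival order.
\item \emph{Secretary model:} The jobs arrive in uniformly random order, and the algorithm is told $n$ at the start. This is the random-order model of~\cite{AGJ}.
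\item \emph{Preview model:} There is a known parameter $q\in[0,1/2]$. Each job is shown to the algorithm beforehand, independently with probability $q$. Afterwards all jobs arrive in adversarial order. The algorithm is not told $n$.
\end{itemize}
We write $\OPT$ for the optimal value and $\ALG$ for the value obtained by the algorithm, and we only consider instances with $\OPT>0$. The \emph{competitive ratio} is the supremum of $\OPT/\Ex{\ALG}$ over all instances. The expectation is over the randomness of both the model and the algorithm.

\subsection{Our Contribution}

The table compares our results with the best earlier bounds that we know of. We read $m/q$ as $\infty$ if $q=0$.

\begin{center}
\begin{tabular}{l|ll|l}
Model & Earlier lower bound & Earlier upper bound & This paper\\ \hline
secretary, randomized & $\Omega(\frac{\log m}{\log\log m})$ \cite{AGJ} & $\tilde O(m^{1/4})$ \cite{AGJ} & $\Theta(m^{1/4})$\\[2pt]
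secretary, deterministic & $\Omega(\frac{\log m}{\log\log m})$ \cite{AGJ} & $O(\frac{m}{\log m})$ \cite{AGJ} & $\Theta(m^{1/4})$\\[2pt]
worst case, randomized & $\Omega(\sqrt m)$ \cite{AE} & $O(\sqrt m\log m)$ \cite{AE} & $\Theta(\sqrt m)$\\[2pt]
preview, randomized & -- & -- & $\Theta(\min\{\sqrt m,(m/q)^{1/4}\})$
\end{tabular}
\end{center}

Our algorithm resembles the one that G\"obel et al.~\cite{GHKSV} used for online independent set. We follow them in reducing several input models to one sampling model. They admit an arriving node as a candidate only if an offline computation on the sample approves of it. They then bound the conflicts among the candidates and keep each candidate with a probability inversely proportional to this bound. In a covering problem, no job can be discarded in this way. Our candidates are instead \emph{guesses of the optimal value}. Two guesses conflict if the algorithm would have to follow them at the same time.

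Section~\ref{sec:model} introduces a job sampling model that covers all three input models. A sample of rate $q$ tells us how many machines can be covered to a given level, with an error of $W=O(\sqrt{m/q})$. Without a sample, we take $W=m$. In Section~\ref{sec:upper}, we show that only $O(\sqrt W)$ guesses at a time are both consistent with this information and able to beat \textsc{Greedy} by a factor of order $\sqrt W$. Sparsifying them gives competitive ratio $O(\sqrt W)$.

Section~\ref{sec:lower} contains the lower bounds. The instances have $b$ classes of $b$ small jobs each, and the number of large jobs decides which class matters. The algorithm gains by placing jobs of this class together, but doing so with a class of larger jobs is harmful. For $b\approx m^{1/4}$, the relevant class cannot be identified in time. Finally, Section~\ref{sec:det} removes the randomness from our algorithm in the secretary model.

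\subsection{Related Work}

Azar and Epstein~\cite{AE} also showed that a constant competitive ratio is possible if the optimal value is known. Our rule for placing jobs under a given guess is a variant of their rule for this case. Albers, G\'alvez, and Janke~\cite{AGJ} already used a prefix of the random order to distinguish large jobs from small ones, and they proved that \textsc{Greedy} has ratio $\Theta(m/\log m)$ in random order. Their lower bound comes from a variant of the secretary problem and is different from ours. On the algorithmic side, the new ingredients here are the bound on the number of simultaneous guesses (Lemma~\ref{lem:few}) and the way of moving from one guess to the next.

For the opposite objective of minimizing the maximum load, random arrival orders were studied on identical machines by Albers and Janke~\cite{AJ} and on unrelated machines by Im et al.~\cite{Im}. Bansal et al.~\cite{BPSS} treat graph balancing with i.i.d.\ arrivals. Models in which a random part of an adversarial input is known in advance appear in~\cite{KNR,AFGS}.

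Following one randomly chosen class of candidates is in the spirit of the classify-and-select method of Awerbuch et al.~\cite{ABFR}. To derandomize, we use the rank of a sequence among its rearrangements as a random number, an idea due to Elias~\cite{Elias}. Borodin, Karavasilis, and Zhang~\cite{BKZ} study how random bits can be extracted from an arrival order in other online problems.

\section{Job Sampling Model}\label{sec:model}

The \emph{job sampling model} has a known parameter $q\in[0,1/2]$. A random set $S\subseteq J$, the \emph{sample}, is drawn subject to two conditions.
\begin{itemize}
\item \emph{Uniform rate:} $\Pr{j\in S}=q$ for every job $j$.
\item \emph{No positive correlation:} $\Pr{j\in S\text{ and }j'\in S}\le q^2$ for all $j\ne j'$.
\end{itemize}
The jobs of $S$ arrive first. Then the algorithm is told that the sample has ended, and the jobs of $J\setminus S$ arrive. All jobs, including those of $S$, must be assigned on arrival. The order within each part is arbitrary. It may depend on $S$, but not on the random choices of the algorithm.

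\begin{proposition}\label{prop:sim}
An $f(m,q)$-competitive algorithm for the job sampling model yields competitive ratio $f(m,0)$ in the worst-case model, $f(m,q)$ in the preview model, and $\sup_{1/3\le q\le1/2}f(m,q)$ in the secretary model.
\end{proposition}

\begin{proof}
The worst-case model is the case $q=0$.

In the preview model, we feed the previewed jobs to the algorithm as its sample and record its decisions. If an arriving job has the size of a previewed job that has not been matched yet, we match the two and use the recorded machine. Every other job is passed to the algorithm as a job of $J\setminus S$. The final loads agree with those of the simulated run.

In the secretary model, the case $n=1$ is trivial. Otherwise let $S$ consist of the first $s=\lfloor n/2\rfloor$ jobs. Then $q=s/n\in[1/3,1/2]$, and two given jobs both lie in $S$ with probability $q\,(s-1)/(n-1)\le q^2$.
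\end{proof}

The two conditions enter the analysis only through a variance bound. For any numbers $x_j\in[0,x]$,
\begin{equation}\label{eq:var}
\mathbf{Var}\Big[\sum_{j\in S}x_j\Big]\le q\sum_{j\in J}x_j^2\le q\,x\sum_{j\in J}x_j\enspace.
\end{equation}

We now specify what the algorithm computes from the sample. For $T\subseteq J$ and $\lambda>0$, let
\[
N_T(\lambda)=\sum_{j\in T}\min\{1,p_j/\lambda\}\enspace,
\]
and write $N=N_J$. This is a fractional count of the machines that $T$ can cover to level $\lambda$. It is non-increasing in $\lambda$, tends to $0$ as $\lambda\to\infty$, and satisfies $N_T(\lambda)\le 2N_T(2\lambda)$. The jobs on each machine of an optimal assignment contribute at least $1$ to $N(\OPT)$, so $N(\OPT)\ge m$.

A \emph{scale} is a number $2^z$ with $z\in\mathbb Z$. Let $\lambda^*$ be the largest scale with $N(\lambda^*)\ge m$. Then
\begin{equation}\label{eq:star}
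N(2\lambda^*)<m\le N(\lambda^*)<2m\qquad\text{and}\qquad \OPT<2\lambda^*\enspace.
\end{equation}
The algorithm will try to guess $\lambda^*$. Set
\[
w=10\sqrt{m/q}\qquad\text{and}\qquad W=\min\{m,4w\}\enspace.
\]
If $W<m$, we use the estimate $\hat N=N_S/q$ and call a scale $\lambda$ \emph{plausible} if
\[
\hat N(\lambda)\ge m-w\qquad\text{and}\qquad \hat N(2\lambda)\le m+w\enspace.
\]
We call the sample \emph{accurate} if $\lambda^*$ is plausible and any two plausible scales $\lambda_1,\lambda_2$ satisfy $N(2\lambda_1)-N(\lambda_2)\le W$. If $W=m$, then by convention every scale is plausible and every sample is accurate.

\begin{lemma}\label{lem:accurate}
The sample is accurate with probability at least $0.93$.
\end{lemma}

\begin{proof}
Let $W<m$, so that $w<m/4$. For a fixed $\lambda$, the estimate $\hat N(\lambda)$ has mean $N(\lambda)$ and, by~\eqref{eq:var}, variance at most $N(\lambda)/q$. Chebyshev's inequality gives
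\[
\Pr{|\hat N(\lambda)-N(\lambda)|>w}\le\frac{N(\lambda)}{100m}\enspace.
\]
We apply this to four scales: $\lambda^*$, $2\lambda^*$, the smallest scale $\lambda^+$ with $N(\lambda^+)<m-2w$, and the largest scale $\lambda^-$ with $N(\lambda^-)>m+2w$. The last one is omitted if it does not exist. As $N(\lambda^-)\le 2N(2\lambda^-)\le 2(m+2w)\le 3m$, the four values of $N$ sum to at most $7m$. Hence, with probability at least $0.93$, all four estimates have error at most $w$.

In this event, $\lambda^*$ is plausible by~\eqref{eq:star}. Moreover, $\hat N(\lambda^+)<m-w$ and $\hat N(\lambda^-)>m+w$. Since $\hat N$ is non-increasing, every plausible $\lambda$ has $\lambda<\lambda^+$ and $2\lambda>\lambda^-$. This means $N(\lambda)\ge m-2w$ and $N(2\lambda)\le m+2w$, which proves the second condition.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Let $\alpha=64\lceil\sqrt W\rceil$. A job is \emph{tiny for $\lambda$} if its size is less than $\lambda/\alpha$. The algorithm maintains the set $T$ of jobs from $J\setminus S$ that have arrived so far. With respect to $T$, a scale $\lambda$ is
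\begin{itemize}
\item \emph{active} if the jobs of $T$ that are tiny for $\lambda$ have total size at least $\lambda/16$,
\item \emph{alive} if $N_T(2\lambda)<m$, and
\item a \emph{candidate} if it is plausible, active, and alive.
\end{itemize}
Only finitely many scales are active. An active scale stays active, and a scale that is not alive never becomes alive again. So the steps in which a scale is a candidate form an interval. By~\eqref{eq:star}, all scales $\lambda\ge\lambda^*$ are always alive.

To \emph{follow} a candidate $\lambda$ means to fill one machine after the other up to level $\lambda/16$ with the jobs below this size. Algorithm~\ref{alg} follows each candidate with probability at most $1/(2\alpha)$. It avoids conflicts by giving simultaneous candidates different labels and following only the one with a randomly chosen label $r$. For $r>\alpha$, it coincides with \textsc{Greedy}.

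\begin{algorithm}[ht]
\caption{Online Machine Covering}\label{alg}
assign each job of $S$ to a least loaded machine\;
draw $r\in\{1,\dots,2\alpha\}$ uniformly at random and set $T\leftarrow\emptyset$\;
\ForAll{$j\in J\setminus S$ in order of arrival}{
$T\leftarrow T\cup\{j\}$\;
remove the labels of all scales that have ceased to be candidates\;
give each new candidate, in increasing order, the smallest free label in $\{1,\dots,\alpha\}$, if any\;
\eIf{some scale $\lambda$ has label $r$, $p_j<\lambda/16$, and some machine has load below $\lambda/16$}
{assign $j$ to a most loaded machine among those with load below $\lambda/16$\;}
{assign $j$ to a least loaded machine\;}
}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg} is $O(\min\{\sqrt m,(m/q)^{1/4}\})$-competitive in the job sampling model. The same bound therefore holds in the preview model. In the worst-case model the ratio is $O(\sqrt m)$, and in the secretary model it is $O(m^{1/4})$.
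\end{theorem}

For the analysis, put $\tau=\lambda^*/16$ and call a job \emph{big} if its size is at least $\tau$. Let $k$ be the number of big jobs and $d=m-k$. Let $\mu$ be the total size of the jobs that are tiny for $\lambda^*$. An instance is \emph{easy} if \textsc{Greedy} obtains at least $\lambda^*/\alpha$ in every arrival order, and \emph{hard} otherwise. We first show that a hard instance has a large supply of tiny jobs.

\begin{lemma}\label{lem:hard}
In a hard instance, $1\le d\le m/2$ and $\mu\ge\frac{15}{16}d\lambda^*$.
\end{lemma}

\begin{proof}
Suppose that $m$ jobs have size at least $\lambda^*/\alpha$. As long as some machine is below this level, \textsc{Greedy} lifts a new machine to the level with each of these jobs. The instance is then easy. So in a hard instance, at most $m-1$ jobs are not tiny for $\lambda^*$. Hence $d\ge1$, and fewer than $d$ jobs are neither big nor tiny. This gives
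\[
m\le N(\lambda^*)\le k+\frac{d}{16}+\frac{\mu}{\lambda^*}\enspace,
\]
which is the bound on $\mu$.

Let $x$ be the value of \textsc{Greedy} in some order. A machine receives jobs only while its load is at most $x$, so its tiny jobs have total size at most $x+\lambda^*/\alpha$. If $d>m/2$, it follows that
$x\ge \mu/m-\lambda^*/\alpha\ge(\frac{15}{32}-\frac1{64})\lambda^*\ge\lambda^*/\alpha$. Again the instance would be easy.
\end{proof}

The next lemma bounds the conflicts. An active scale needs many tiny jobs, and each job can help only a few scales. The filter from the sample limits the number of jobs that are available for this purpose.

\begin{lemma}\label{lem:few}
If the sample is accurate, there are never more than $\alpha$ candidates at the same time.
\end{lemma}

\begin{proof}
Fix a step, and let $\lambda_1$ and $\lambda_2$ be the smallest and the largest candidate. We may assume $\lambda_2\ge4\lambda_1$, as otherwise there are at most two candidates. Put $a=2\lambda_1$ and
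\[
D=N_T(a)-N_T(\lambda_2)=\sum_{j\in T}\big(\min\{1,p_j/a\}-\min\{1,p_j/\lambda_2\}\big)\enspace.
\]
We have $D\le W$. If $W=m$, this holds because $\lambda_1$ is alive. Otherwise, since every job contributes a non-negative term, $D\le N(2\lambda_1)-N(\lambda_2)\le W$ by accuracy.

Let $T'$ be the set of jobs in $T$ that are tiny for $\lambda_2$. It contains every job of $T$ that is tiny for some candidate. A job $j\in T'$ contributes at least $\frac12\min\{1,p_j/a\}$ to $D$. For $p_j\le a$ this follows from $\lambda_2\ge 2a$, and for $p_j>a$ it follows from $p_j/\lambda_2<1/\alpha\le1/2$. Therefore the jobs of $T'$ with $p_j\le a$ have total size at most $2aW=4\lambda_1W$, and the set $T''=\{j\in T'\mid p_j>a\}$ has at most $2W$ elements.

At most $8+\log_2W$ candidates are smaller than $128\lambda_1W$. Consider any other candidate $\lambda$. The jobs of $T'\setminus T''$ have total size at most $\lambda/32$. Since $\lambda$ is active, we get
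\[
\sum_{j\in T'':\ \alpha p_j<\lambda}\frac{p_j}{\lambda}\ge\frac1{32}\enspace.
\]
For a fixed job $j$, the sum of $p_j/\lambda$ over all scales $\lambda>\alpha p_j$ is a geometric series of value at most $2/\alpha$. So there are at most $32\cdot2W\cdot2/\alpha$ such candidates. In total, the number of candidates is at most
$8+\log_2W+128W/\alpha\le12\sqrt W\le\alpha$.
\end{proof}

Call the sample \emph{good} if it is accurate and the jobs outside $S$ that are tiny for $\lambda^*$ have total size at least $\mu/4$.

\begin{lemma}\label{lem:good}
In a hard instance, the sample is good with probability at least $3/4$.
\end{lemma}

\begin{proof}
The total size of the tiny jobs in $S$ has mean at most $\mu/2$. By~\eqref{eq:var}, its variance is at most $\mu\lambda^*/(2\alpha)$. By Chebyshev's inequality and Lemma~\ref{lem:hard}, it exceeds $3\mu/4$ with probability at most $8\lambda^*/(\alpha\mu)\le2/15$. Together with Lemma~\ref{lem:accurate}, the failure probability is at most $0.07+2/15<1/4$.
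\end{proof}

It remains to show that following $\lambda^*$ is enough, even though the algorithm may have followed other scales before.

\begin{lemma}\label{lem:follow}
Let the instance be hard and the sample good. Then $\lambda^*$ receives a label $r^*$ that depends only on the set $S$ and on the order of $J\setminus S$. If $r=r^*$, then $\ALG\ge\tau$.
\end{lemma}

\begin{proof}
The tiny jobs outside $S$ have total size at least $\mu/4\ge\frac{15}{64}d\lambda^*$. So $\lambda^*$ becomes active in some step $t^*$. It is plausible and always alive, and by Lemma~\ref{lem:few} there is a free label for it. It keeps this label to the end. The labeling uses neither $r$ nor the order of the sample.

Now let $r=r^*$. Every earlier holder of this label lost it by ceasing to be alive, and is therefore smaller than $\lambda^*$. Consequently, every big job is assigned to a least loaded machine, both before and after step $t^*$.

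Assume for contradiction that some machine ends with load below $\tau$. Then each big job is put on a machine whose load is below $\tau$ at that moment. So the big jobs occupy $k$ different machines, and exactly $d$ machines have no big job.

Call a machine \emph{used} once it receives a job of size in $(0,\tau)$ in step $t^*$ or later. At that moment its load is below $\tau$, so it holds no big job. From then on, as long as its load is below $\tau$, it is the unique most loaded machine below $\tau$: it receives all further jobs that are not big, and a big job lifts any other machine to at least $\tau$. Thus a big job can go to a used machine only if no other machine is below $\tau$. Afterwards all loads would be at least $\tau$, contrary to our assumption.

Hence used machines never hold a big job. There are at most $d$ of them, and each ends with load below $2\tau$. Their total load is less than $2\tau d=\frac{8}{64}d\lambda^*$. On the other hand, they receive all tiny jobs of positive size from step $t^*$ on. Since $\lambda^*$ was not active before step $t^*$, these jobs have total size at least
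\[
\frac{15}{64}d\lambda^*-\frac{\lambda^*}{16}\ge\frac{11}{64}d\lambda^*\enspace,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
With probability $1/2$, the algorithm is \textsc{Greedy}. On an easy instance, this gives $\Ex{\ALG}\ge\lambda^*/(2\alpha)$. On a hard instance, $r$ is independent of the sample and of the order. Lemmas~\ref{lem:good} and~\ref{lem:follow} give
\[
\Ex{\ALG}\ge\frac34\cdot\frac1{2\alpha}\cdot\frac{\lambda^*}{16}\enspace.
\]
As $\OPT<2\lambda^*$, the ratio is at most $86\alpha=O(\sqrt W)$ in both cases. The statements for the three input models follow from Proposition~\ref{prop:sim}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is optimal in every model.

\begin{theorem}\label{thm:secretary}
In the secretary model, every randomized algorithm has competitive ratio $\Omega(m^{1/4})$.
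\end{theorem}

\begin{theorem}\label{thm:preview}
In the preview model, every randomized algorithm has competitive ratio\linebreak $\Omega(\min\{\sqrt m,(m/q)^{1/4}\})$, uniformly for $q\in[0,1/2]$.
\end{theorem}

The case $q=0$ of Theorem~\ref{thm:preview} is the worst-case lower bound of Azar and Epstein~\cite{AE}. Both proofs use the same instances. We assume $m\ge16$ throughout.

\subsection{The Instances}

Let $b\ge2$ be an integer with $b^2\le m/2$. A job of \emph{class} $\ell\in\{0,\dots,b\}$ has size $s_\ell=b^{-2\ell}$. For $i\in\{1,\dots,b\}$, instance $i$ consists of $b$ jobs of each of the classes $1,\dots,b$ and of
\[
H_i=m-1-(i-1)b\ge m/2
\]
jobs of class $0$. The instances differ only in $H_i$. Instance $i$ has exactly $m-1$ jobs in the classes $0,\dots,i-1$, each of size at least $b^2s_i$. Giving each of them its own machine and putting class $i$ on the remaining machine shows that $\OPT\ge bs_i$.

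For $\ell\ge1$, a \emph{collision of class $\ell$} occurs when a job of class $\ell$ is assigned to a machine that already holds a job of this class. For a vector $c\in\mathbb Z_{\ge0}^b$, define
\[
\gamma_i(c)=\frac{c_i}{1+c_1+\dots+c_{i-1}}\enspace.
\]
Note that $\gamma_i(c+c')\le\gamma_i(c)+\gamma_i(c')$.

\begin{lemma}\label{lem:value}
If an algorithm makes $c_\ell$ collisions of class $\ell$ on instance $i$, for $\ell=1,\dots,b$, then $\ALG/\OPT\le(2+\gamma_i(c))/b$.
\end{lemma}

\begin{proof}
Class $\ell\ge1$ occupies exactly $b-c_\ell$ machines. So the number $u$ of machines without a job of the classes $0,\dots,i-1$ is at least $1+c_1+\dots+c_{i-1}$. These machines hold at most $u+c_i$ jobs of class $i$. One of them therefore holds at most $1+\gamma_i(c)$ such jobs. All classes above $i$ together have size at most $s_i\,b/(b^2-1)\le s_i$. Hence $\ALG\le(2+\gamma_i(c))s_i$.
\end{proof}

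The algorithm thus needs $\gamma_i$ to be large for the right index $i$. The next lemma shows that one collision vector cannot serve many indices.

\begin{lemma}\label{lem:sum}
If all entries of $c$ are at most $a\le b$, then $\sum_{i=1}^b\gamma_i(c)\le2a+6\ln b$.
\end{lemma}

\begin{proof}
Let $C_i=1+c_1+\dots+c_{i-1}$. If $c_i\le C_i$, then $\gamma_i(c)\le2\ln(1+\gamma_i(c))=2\ln(C_{i+1}/C_i)$. These indices contribute at most $2\ln(1+b^2)\le6\ln b$. If $c_i>C_i$, then $C_{i+1}>2C_i$. The $z$-th index of this second kind therefore has $C_i\ge2^{z-1}$ and contributes at most $a/2^{z-1}$. These terms sum to at most $2a$.
\end{proof}

From now on, the instance $I$ is drawn uniformly from $\{1,\dots,b\}$. We bound what the algorithm can achieve after seeing each job of class $0$ with probability $t$.

\begin{lemma}\label{lem:guess}
Let $t\in[0,1)$, let $h$ have distribution $\Bin(H_I,t)$ given $I$, and let $\omega$ be independent of $(I,h)$. Let $c(\omega,h)\in\mathbb Z_{\ge0}^b$ have all entries at most $a(\omega)\le b$. Then
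\[
\Ex{\gamma_I(c(\omega,h))}\le\frac1b\left(1+b^2\sqrt{\frac{2t}{m(1-t)}}\right)\big(2\,\Ex{a(\omega)}+6\ln b\big)\enspace.
\]
\end{lemma}

\begin{proof}
Let $P_i$ be the probability mass function of $\Bin(H_i,t)$. By Lemma~\ref{lem:sum},
\[
\Ex{\gamma_I(c(\omega,h))}=\frac1b\sum_{y\ge0}\sum_{i=1}^bP_i(y)\,\Ex{\gamma_i(c(\omega,y))}
\le\frac1b\Big(\sum_{y\ge0}\max_iP_i(y)\Big)\big(2\,\Ex{a(\omega)}+6\ln b\big)\enspace.
\]
We have $\max_iP_i(y)\le P_1(y)+\sum_{i<b}\max\{0,P_{i+1}(y)-P_i(y)\}$. Summing over $y$ gives
\[
\sum_y\max_iP_i(y)\le1+\sum_{i<b}d_{\mathrm{TV}}(P_i,P_{i+1})\le1+b^2\max_{H\ge m/2}d_{\mathrm{TV}}\big(\Bin(H,t),\Bin(H+1,t)\big)\enspace,
\]
where $d_{\mathrm{TV}}$ is the total variation distance and the last step is the triangle inequality.

For $t=0$, the distances vanish. Otherwise let $X\sim\Bin(H,t)$. The distribution $\Bin(H+1,t)$ is the mixture of $X$ and $X+1$ with weights $1-t$ and $t$. Since $X$ is unimodal, its distance from this mixture is $t\cdot d_{\mathrm{TV}}(X,X+1)=t\cdot\max_y\Pr{X=y}$. By Fourier inversion,
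\[
\Pr{X=y}\le\frac1{2\pi}\int_{-\pi}^{\pi}\big(1-4t(1-t)\sin^2\tfrac x2\big)^{H/2}dx
\le\frac1{2\pi}\int_{-\infty}^{\infty}\e^{-2Ht(1-t)x^2/\pi^2}dx\le\frac1{\sqrt{Ht(1-t)}}\enspace.
\]
So each distance is at most $\sqrt{t/(H(1-t))}\le\sqrt{2t/(m(1-t))}$.
\end{proof}

\subsection{Preview Model}

\begin{proof}[Proof of Theorem~\ref{thm:preview}]
Let $b=\lfloor\min\{\sqrt{m/2},(m/q)^{1/4}\}\rfloor$. The classes $1,\dots,b$ arrive first, in a fixed order, and class $0$ arrives last. Let $h$ be the number of previewed jobs of class $0$. Let $\omega$ consist of the rest of the preview and the random choices of the algorithm. All collisions happen before class $0$ arrives, so the collision vector $c$ is a function of $(\omega,h)$.

We apply Lemma~\ref{lem:guess} with $t=q$ and $a=b$. Since $q\le1/2$, we have $b^2\sqrt{2q/(m(1-q))}\le2$. This gives $\Ex{\gamma_I(c)}\le\frac3b(2b+6\ln b)\le13$. By Lemma~\ref{lem:value}, some instance has $\Ex{\ALG}\le15\,\OPT/b$.
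\end{proof}

\subsection{Secretary Model}

In a random order, the algorithm keeps learning about $H_I$. When a fraction $\delta$ of the input is left, its chance of identifying $I$ has grown by a factor of about $1/\sqrt\delta$. But the number of collisions it can still make in each class has shrunk by a factor of $\delta$. The second effect dominates.

\begin{proof}[Proof of Theorem~\ref{thm:secretary}]
Let $b=\lfloor m^{1/4}\rfloor$. We pad every instance with jobs of size $0$ to the same length $n=m^3$. Let $\mathcal A$ be any algorithm for this length.

We first pass to continuous time. Each of the at most $2m$ jobs of positive size gets an independent arrival time that is uniform in $(0,1]$. Define an algorithm $\mathcal A'$ as follows. It presents a job with arrival time $x$ to $\mathcal A$ at position $\lceil nx\rceil$, after filling all skipped positions with jobs of size $0$, and copies the decision of $\mathcal A$. If the position is already taken, it puts this job and all later ones on the first machine. With probability at least $1-2m^2/n\ge1/2$, all positions are distinct. Conditioned on this event, $\mathcal A$ sees the padded instance in uniformly random order. On every instance, the expected value of $\mathcal A$ is thus at most twice that of $\mathcal A'$. By Lemma~\ref{lem:value}, it suffices to prove $\Ex{\gamma_I(c)}=O(1)$ for the collision vector $c$ of $\mathcal A'$.

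Let $R=\lceil\log_2b\rceil$ and $t_z=1-2^{-z}$ for $z=0,\dots,R$. Let $c^z$ count the collisions in the period $(t_{z-1},t_z]$, and let $c^{\mathrm{end}}$ count those after time $t_R$. Then
\[
\gamma_I(c)\le c^{\mathrm{end}}_I+\sum_{z=1}^R\gamma_I(c^z)\enspace.
\]
In expectation, at most $b2^{-R}\le1$ jobs of class $I$ arrive after time $t_R$. Hence $\Ex{c^{\mathrm{end}}_I}\le1$.

Now fix $z\in\{1,\dots,R\}$. The number $h$ of jobs of class $0$ that arrive by time $t_z$ has distribution $\Bin(H_I,t_z)$ given $I$. Given $I$ and $h$, their arrival times are independent and uniform in $(0,t_z]$. We generate them as the first $h$ terms of an infinite sequence of such times. Let $\omega$ consist of this sequence, the arrival times of the classes $1,\dots,b$, and the random choices of the algorithm. Then $\omega$ is independent of $(I,h)$, and $c^z$ is a function of $(\omega,h)$.

Let $a(\omega)$ be the largest number of jobs that one of the classes $1,\dots,b$ has in $(t_{z-1},t_z]$. It bounds all entries of $c^z$. The period has length $2^{-z}$, so Jensen's inequality gives
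\[
\Ex{a(\omega)}\le\ln\Ex{\e^{a(\omega)}}\le\ln\Big(b\,\big(1+(\e-1)2^{-z}\big)^b\Big)\le\ln b+2b\,2^{-z}\enspace.
\]
Since $b^2\le\sqrt m$, we also have $1+b^2\sqrt{2t_z/(m(1-t_z))}\le3\cdot2^{z/2}$. Lemma~\ref{lem:guess} now yields
\[
\Ex{\gamma_I(c^z)}\le\frac{3\cdot2^{z/2}}{b}\big(4b\,2^{-z}+8\ln b\big)=12\cdot2^{-z/2}+\frac{24\ln b}{b}\,2^{z/2}\enspace.
\]
We sum over $z$ and use $2^R<2b$. The first terms add up to $O(1)$, and the second ones to $O(\ln b/\sqrt b)=O(1)$. Thus $\Ex{\gamma_I(c)}=O(1)$, and on some instance $\mathcal A$ obtains only $O(\OPT/b)$ in expectation.
\end{proof}

Jobs of size $0$ are not essential. If the padding jobs all get the same positive size $s_b/n$, only the constant $2$ in Lemma~\ref{lem:value} changes, to $3$.

\section{Deterministic Algorithms}\label{sec:det}

The only random choice of Algorithm~\ref{alg} is the number $r$, which is not needed until the sample has ended. In the secretary model, we can take it from the order of the sample.

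\begin{theorem}\label{thm:det}
There is a deterministic $O(m^{1/4})$-competitive algorithm in the secretary model.
\end{theorem}

\begin{proof}
Let $S$ consist of the first $\lfloor n/2\rfloor$ jobs, as in Proposition~\ref{prop:sim}. Then $q\ge1/3$ and $\alpha=O(m^{1/4})$. For $m$ below a suitable constant, we run \textsc{Greedy}. As $n\ge m$, we may therefore assume $m\ge8$ and $|S|\ge2\alpha$.

Let $Z$ be the number of distinct rearrangements of the sequence of sizes in the sample. Let $y\in\{0,\dots,Z-1\}$ be the lexicographic rank of the observed sequence among them. We run Algorithm~\ref{alg} with $r=1+(y\bmod2\alpha)$ if $Z\ge2\alpha$, and with $r=2\alpha$ otherwise. Conditioned on the set $S$ and on the order of $J\setminus S$, the rank $y$ is uniform. If $Z\ge2\alpha$, each value of $r$ thus has conditional probability at least $\lfloor Z/(2\alpha)\rfloor/Z\ge1/(4\alpha)$.

Whatever $Z$ is, we have $r>\alpha$ with probability at least $1/4$. On an easy instance, this gives $\Ex{\ALG}\ge\lambda^*/(4\alpha)$.

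By Lemma~\ref{lem:hard}, a hard instance has at least $m/2$ big jobs and at least $\frac{15}{16}\alpha\ge60$ jobs that are tiny for $\lambda^*$. The sample misses a given set of $u$ jobs with probability at most $(2/3)^u$. So it contains jobs of both kinds with probability at least $3/4$. In that case it contains two different sizes, and $Z\ge|S|\ge2\alpha$. By Lemma~\ref{lem:good}, with probability at least $1/2$ the sample is good and $Z\ge2\alpha$. The label $r^*$ of Lemma~\ref{lem:follow} is determined by $S$ and the order of $J\setminus S$. Hence
\[
\Ex{\ALG}\ge\frac12\cdot\frac1{4\alpha}\cdot\frac{\lambda^*}{16}\ge\frac{\OPT}{256\alpha}\enspace.\qedhere
\]
\end{proof}

\section{Conclusion}

The competitive ratio of online machine covering is governed by a single quantity in all three models. If the number of machines that can be covered to a given level is known up to an error of $W$, a ratio of $O(\sqrt W)$ is achievable. Our lower bounds show that this is the best possible for the errors that the models leave. A random order lowers $W$ from $m$ to $\sqrt m$, and so it lowers the ratio from $\Theta(\sqrt m)$ to $\Theta(m^{1/4})$.

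Our algorithm for the secretary model uses $n$ to know which fraction of the input it has seen. If $n$ is unknown, our results place the optimal randomized ratio between $\Omega(m^{1/4})$ and $O(\sqrt m)$, and we do not know its order. It would also be interesting to study machines of different speeds, for which no bound in terms of $m$ is possible in the worst-case model~\cite{AE}.

\end{document}
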